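\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\uU}{\mathfrak u}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Fcal}{\mathcal F}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Two scales and the ultrafilter number]{Two scales and the ultrafilter number at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wu recently proved that all uniform ultrafilters on $\aleph_\omega$ have character $\aleph_{\omega+2}$ in a model where Gitik had proved this for the strongly uniform ones. We give a simpler proof, by showing that if $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$, then every uniform ultrafilter on $\aleph_\omega$ projects onto a strongly uniform one.
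\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\kappa=\aleph_\omega$ and $D$ is an ultrafilter on $\kappa$. We call $D$ \emph{uniform} if all its members have size $\kappa$. Its \emph{character} $\chi(D)$ is the least size of a family $\Bcal\subseteq D$ such that each $A\in D$ includes some $B\in\Bcal$. Asking only for $|B\setminus A|<\kappa$ defines $\chi^*(D)$, so $\chi^*(D)\le\chi(D)\le2^\kappa$. The minima of $\chi$ and $\chi^*$ over uniform ultrafilters are written $\uU(\kappa)$ and $\uU^*(\kappa)$.

We call $D$ \emph{strongly uniform} if, for some increasing sequence of regular cardinals $\lambda_i$ with limit $\kappa$, each $A\in D$ satisfies $|A\cap\lambda_i|=\lambda_i$ for infinitely many $i$. A \emph{projection} of $D$ is an ultrafilter $f_*D=\{A\subseteq\kappa:f^{-1}[A]\in D\}$, where $f:\kappa\to\kappa$. The abbreviation ``a.e.''\ means ``on a set in $D$''.

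The ultrafilter number of a singular cardinal can be smaller than the size of its power set. This was shown by Garti and Shelah \cite{GS}, and for $\aleph_\omega$ by Garti, Gitik and Shelah \cite{GGS}. In the opposite direction, Gitik \cite{Gitik} forced the following over a model of $\mathsf{GCH}$ with a suitable extender (we quote his result in the form given in \cite{Wu}):
\begin{enumerate}
\item $\kappa$ is strong limit and $2^\kappa=\aleph_{\omega+2}$;
\item $\chi^*(U)=\aleph_{\omega+2}$ for all strongly uniform ultrafilters $U$ on $\kappa$.
\end{enumerate}
Wu \cite{Wu} then settled the value of the ultrafilter number in this model.

\begin{theorem}[Wu]\label{thm:main}
Assume \textup{(i)} and \textup{(ii)}. Then $\chi^*(D)=\chi(D)=\aleph_{\omega+2}$ for every uniform ultrafilter $D$ on $\aleph_\omega$. In particular, $\uU^*(\aleph_\omega)=\uU(\aleph_\omega)=\aleph_{\omega+2}$ in Gitik's model.
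\end{theorem}

Wu's proof has two cases. Either $D$ has a strongly uniform projection, and (ii) applies, or $D$ is $(\omega,\kappa)$-regular, and a separate construction yields a set splitting every member of a supposed small base. We show that the first case always occurs. Regular ultrafilters and splitting sets are then not needed, and the argument makes no reference to bases until its last step.

\begin{theorem}\label{thm:projection}
If $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$, then every uniform ultrafilter on $\aleph_\omega$ has a strongly uniform projection.
\end{theorem}

The reason is that a counterexample would force all scales to have the same length. By a \emph{scale} we mean a sequence $\langle g_\alpha:\alpha<\mu\rangle$, with $\mu$ regular, that is increasing and cofinal modulo finite sets in $\prod_{n\in S}\aleph_n$ for some infinite $S\subseteq\omega$. A function $m:\kappa\to\omega$ is \emph{nonstandard} if $m>k$ a.e.\ for each $k<\omega$. Let $I_D$ be the set of nonstandard functions modulo $D$. It is a linear order, and its \emph{coinitiality} is the cofinality of the reverse order.

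\begin{lemma}\label{lem:maps}
Suppose $D$ is uniform and has no strongly uniform projection. Then for each $n<\omega$ there is $p_n:\kappa\to\aleph_n$ such that $p_n>\xi$ a.e.\ for each $\xi<\aleph_n$.
\end{lemma}

\begin{lemma}\label{lem:scales}
Suppose $D$ is uniform and has no strongly uniform projection. Then the length of every scale equals the coinitiality of $I_D$.
\end{lemma}

Both theorems follow at once. By Shelah's pcf theory \cite{ShCA,AM}, if $\aleph_\omega$ is strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$, then there is a scale of length $\aleph_{\omega+1}$ and a scale of length $\aleph_{\omega+2}$.\footnote{The set $\operatorname{pcf}\{\aleph_n:0<n<\omega\}$ is an interval of regular cardinals with maximum $2^{\aleph_\omega}$. If $b_1,b_2$ are its generators for $\aleph_{\omega+1},\aleph_{\omega+2}$, the two scales live on $b_1$ and $b_2\setminus b_1$. The longer scale is also used in \cite{Wu}; the shorter one exists in $\mathsf{ZFC}$.} These lengths cannot both be the coinitiality of $I_D$, so Lemma~\ref{lem:scales} gives Theorem~\ref{thm:projection}.

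For Theorem~\ref{thm:main}, let $D$ be uniform, and use (i) and Theorem~\ref{thm:projection} to find a strongly uniform $U=f_*D$. If $\Bcal$ witnesses $\chi^*(D)$, then $\{f[B]:B\in\Bcal\}$ is a base of $U$ modulo sets of size less than $\kappa$, since $f[B]\setminus A=f\bigl[B\setminus f^{-1}[A]\bigr]$. By (ii) and (i),
\[
 \aleph_{\omega+2}=\chi^*(U)\le\chi^*(D)\le\chi(D)\le2^\kappa=\aleph_{\omega+2}.
\]

We turn to the lemmas. Call $C\subseteq\kappa$ \emph{thin} if $|C\cap\aleph_k|<\aleph_k$ for all large $k$. An ultrafilter with no thin member is strongly uniform, as witnessed by $\langle\aleph_k:k<\omega\rangle$. So the hypothesis of the lemmas gives:
\begin{equation}\label{eq:thin}
 \text{for every }f:\kappa\to\kappa\text{ there is a thin set }C\text{ such that }f(x)\in C\text{ a.e.}\tag{$*$}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:maps}]
This is a least-function argument in the style of Kanamori \cite{Kanamori} and Donder \cite{Donder} (see \cite[Section~6]{Usuba}), and the map $e$ below is adapted from \cite{Wu}. The lemma is a weak form of Wu's dichotomy, and for this form it suffices to take pointwise minima.

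Let $\Fcal$ be the set of functions $\kappa\to\kappa$ whose fibres all have size at most $\aleph_n$. It contains the identity. It is closed under pointwise minima of at most $\aleph_n$ functions, because a fibre of the minimum is covered by the corresponding fibres of those functions.

Every $f\in\Fcal$ is a.e.\ strictly above another member of $\Fcal$. Indeed, take $C$ as in \eqref{eq:thin}. Bounded sets have $f$-preimages of size less than $\kappa$, and $D$ is uniform, so we may remove an initial segment of $C$ and assume that $C\cap\omega=\emptyset$ and $|C\cap\aleph_{k+1}|\le\aleph_k$ for all $k$. Let $e:\kappa\to\kappa$ send each $C\cap[\aleph_k,\aleph_{k+1})$ injectively into $\aleph_k$ and fix the points outside $C$. Then $e$ has countable fibres, so $e\circ f\in\Fcal$, and $e\circ f<f$ a.e.

We can therefore choose $f_\xi\in\Fcal$ for $\xi<\aleph_n$ so that $f_\xi<\min_{\eta<\xi}f_\eta$ a.e.\ whenever $\xi>0$. Let $p_n(x)$ be an index $\xi<\aleph_n$ that minimizes $f_\xi(x)$. Then $p_n(x)>\xi$ whenever $f_{\xi+1}(x)<\min_{\eta\le\xi}f_\eta(x)$, which holds a.e.
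\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Take the maps $p_n$ from Lemma~\ref{lem:maps}. Since $D$ is uniform, we may reset $p_n(x)=0$ for $x<\aleph_n$. Given a scale $\langle g_\alpha:\alpha<\mu\rangle$ in $\prod_{n\in S}\aleph_n$, put
\[
 m_\alpha(x)=\min\{n\in S:p_n(x)\le g_\alpha(n)\}.
\]
This is defined because $p_n(x)=0$ for large $n$. Each $m_\alpha$ is nonstandard, because $p_n>g_\alpha(n)$ a.e.\ for each $n\in S$. If $\alpha<\beta$, then for a.e.\ $x$ the number $n=m_\alpha(x)$ is so large that $g_\alpha(n)\le g_\beta(n)$. Hence $m_\beta\le m_\alpha$ a.e.

Now let $m$ be any nonstandard function. Let $n(x)$ be the largest element of $S$ strictly below $m(x)$, or $\min S$ if there is none. This function is again nonstandard, and $n(x)<m(x)$ a.e. By \eqref{eq:thin} there is a thin $C$ with $p_{n(x)}(x)\in C$ a.e. As $C$ is thin and the scale is cofinal, some $\alpha$ satisfies $\sup(C\cap\aleph_k)\le g_\alpha(k)$ for all large $k\in S$. Thus $p_{n(x)}(x)\le g_\alpha(n(x))$ a.e., and so
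\[
 m_\alpha(x)\le n(x)<m(x)\quad\text{a.e.}
\]
The sequence $\langle m_\alpha:\alpha<\mu\rangle$ is therefore non-increasing in $I_D$ and passes strictly below every element of $I_D$. Since $\mu$ is regular, it is the coinitiality of $I_D$.
\end{proof}

\noindent\textbf{AI disclosure:} this note was written by an AI system.

\end{document}
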